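\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The projection theorem for elastic chains]{A short proof of the
projection theorem for driven generalized elastic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slijep\v{c}evi\'{c}'s projection theorem concerns an infinite overdamped
Frenkel-Kontorova chain with constant (DC) or periodic (AC) driving. It says
that the union of the supports of the space-time invariant measures projects
continuously and injectively to a cylinder. We give a short proof which needs
no flux of zeroes, no classification of multiple zeroes and no analyticity.
The main step counts intersections on a long piece of the chain with frozen
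ends. The projection records the positions of two neighbouring particles. In
the DC case they may be read at any time. In the AC case, where the original
argument has a gap, we show that they may be read at almost every phase of
the force. Whether every phase works is left open.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the chain
\begin{equation}
\dot u_{j}=-V_{2}(u_{j-1},u_{j})-V_{1}(u_{j},u_{j+1})+F(t),\qquad j\in\mathbb{Z}.
\label{r:FK}
\end{equation}
Here $V$ is $C^{2}$, $V(x+1,y+1)=V(x,y)$ and $V_{12}\leq-\delta<0$. The force
$F$ is constant (the DC case), or continuous and $1$-periodic (the AC case).

\subsection{\textbf{The background.}}

Slijep\v{c}evi\'{c} \cite[Theorem 1]{S1} found that the invariant measures of
(\ref{r:FK}) live on a two-dimensional set. This is an analogue, on an
unbounded domain, of the theorem of Fiedler and Mallet-Paret \cite{FM}. His
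proof takes Sections 3--6 and both appendices of \cite{S1}. It classifies
multiple zeroes by Taylor expansion, constructs functions for the flux and the
dissipation of zeroes, and deduces that the mean number of intersections is a
Lyapunov function on measures. Configurations which coincide on a half-line are
handled by a further analysis of cases, with $V$ and $F$ analytic in the AC
case. The later paper \cite{S2} refers to this proof, and the version for
parabolic equations \cite{S3} also rests on the flux of zeroes. We know of no
other proof.

We keep from \cite{S1} the idea of counting the intersections of two
independent samples of an invariant measure. We also keep the expansion
(\ref{r:half}) and the use of time shifts in the DC case. Counting sign changes
between two coupled copies is an older device in the theory of the exclusion
process \cite{Li}. Lemmas \ref{l:mono} and \ref{l:drop} are forms of classical
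results of Schwarz \cite{Sch} and Smillie \cite{Sm}, and we include their short
proofs.

There are two new steps. First, we freeze the ends of a long piece of the
chain. No zero can then enter, and the middle of the piece hardly notices the
change. Secondly, we show by rescaling that coincidence on a half-line can
occur only at a null set of times.

\subsection{\textbf{The results.}}

Let $K_{n}=\{u\in\mathbb{R}^{\mathbb{Z}}:|u_{j+1}-u_{j}|\leq n\text{ for all }j\}$.
Identifying $u$ with $u+1$ gives a compact space $\mathcal{K}_{n}$. We put
$\mathcal{X}=\bigcup_{n}\mathcal{K}_{n}$ and use the product topology
throughout. Write $T$ for the shift of the index and $\varphi^{t}$ for the map
$u(0)\mapsto u(t)$. An \emph{invariant measure} is a Borel probability measure
preserved by $T$ and $\varphi^{1}$. In the DC case this includes the measures
preserved by $T$ and the whole semiflow.

Let $\mathcal{A}_{n}$ be the union of the supports of the invariant measures on
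$\mathcal{K}_{n}$, and let $\mathcal{A}=\bigcup_{n}\mathcal{A}_{n}$. Thus, as in
\cite[Section 5]{S1}, each measure lives on some $\mathcal{K}_{n}$. Remark
\ref{r:closure} removes this restriction. Finally, let
\begin{equation*}
\pi(u)=(u_{0}\bmod 1,\;u_{1}-u_{0}).
\end{equation*}

\begin{theorem}
\label{t:main}The set $\mathcal{A}$ projects continuously and injectively to
$\mathbb{T}^{1}\times\mathbb{R}$. More precisely:

(i) In the DC case, $\pi$ is injective on $\mathcal{A}$.

(ii) In the AC case, for almost every $s\in[0,1]$ the map $\pi$ is injective on
$\varphi^{s}(\mathcal{A})$, and $\pi\circ\varphi^{s}$ is a continuous injection
of $\mathcal{A}$.
\end{theorem}

\begin{corollary}
\label{c:maps}On each $\mathcal{A}_{n}$ the projection is a homeomorphism onto a
compact subset of the cylinder. It conjugates $T$ and $\varphi^{1}$ (in the DC
case, all $\varphi^{t}$) to commuting homeomorphisms of that set.
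\end{corollary}

The first sentence of Theorem \ref{t:main} is \cite[Theorem 1]{S1}, without the
assumption of analyticity. In one respect we obtain less than is claimed in
\cite{S1}. There the projection is said to be $\pi$ itself in the AC case too,
which is (ii) for $s=0$. \emph{We prove this for almost every choice of the
origin of time, and not for a prescribed one.} At an exceptional phase, if there
is any, two configurations with the same image must coincide on a half-line
(Corollary \ref{c:half}). The step of \cite{S1} meant to exclude this is not
valid for AC driving, so as far as we know the claim for every phase is open.

\subsection{\textbf{The plan of the paper.}}

Section \ref{s:example} explains this gap by an example and is not used later.
Section \ref{s:signs} collects elementary facts, and Section \ref{s:average}
contains the counting argument. Section \ref{s:infinite} treats coincidence on a
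half-line, and Section \ref{s:proof} completes the proof. The Appendix is needed
only for continuity along sequences which leave every $\mathcal{K}_{n}$.

\section{Example: a solution taken at two different phases\label{s:example}}

In \cite[Section 6]{S1}, a coincidence on a half-line is converted into a
tangency between $u(t_{0})$ and $v(t_{1})$, where $u(0),v(0)\in\mathcal{A}$ and
$t_{0}\neq t_{1}$. The tangency is then excluded by monotonicity of the number
of intersections. However, the equation for $u(t+t_{0})-v(t+t_{1})$ contains the
source term $F(t+t_{0})-F(t+t_{1})$, and such tangencies do occur.

To see this, let $\omega=2\pi$ and restrict
\begin{equation*}
\dot u_{j}=u_{j-1}-2u_{j}+u_{j+1}+\sin\omega u_{j}-\cos\omega u_{j}
+\varepsilon\cos\omega t
\end{equation*}
to configurations $(\dots,x,y,x,y,\dots)$. For $\varepsilon=0$ the point
$(x,y)=(0,\frac12)$ is a hyperbolic equilibrium. For small $\varepsilon>0$ it
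continues to a $1$-periodic solution
\begin{equation*}
(x,y)=(0,\tfrac12)+\varepsilon\operatorname{Re}\bigl(e^{i\omega t}(\alpha,\beta)\bigr)
+O(\varepsilon^{2}),\qquad
\frac{\alpha}{\beta}=\frac{i\omega+4+\omega}{i\omega+4-\omega}\notin\mathbb{R}.
\end{equation*}
The set $\{u(0),Tu(0)\}$ supports an invariant measure. The orbit is close to an
ellipse, so there are arbitrarily close times $t_{0},t_{1}$ with
$x(t_{0})=x(t_{1})$ and $y(t_{0})\neq y(t_{1})$. Then
$u(t_{0})-u(t_{1})=(\dots,d,0,d,0,\dots)$ with $d\neq0$.

\section{The dynamics of sign changes\label{s:signs}}

\subsection{\textbf{The semiflow.}}

Fix $n$. The set $K_{n}$ is forward invariant, by the standard comparison of $u$
with $Tu\pm n$. On the right-hand side of (\ref{r:FK}) we replace $u_{j\pm1}$ by
the nearest point of $[u_{j}-n,u_{j}+n]$. This cut-off changes nothing on
$K_{n}$. The new right-hand side $f(t,u_{j-1},u_{j},u_{j+1})$ is non-decreasing
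in $u_{j\pm1}$, and some $\Lambda$ bounds both $|f|$ and its Lipschitz constant
in $u$ for the maximum norm. We thus have a Lipschitz ODE for the norm
$\sup_{j}2^{-|j|}|u_{j}|$, which induces the product topology on $K_{n}$. Hence
solutions are unique in both directions of time and depend continuously on data
in $K_{n}$.

Distant sites have little influence. Suppose that at the sites $|i-j|\leq d$ two
paths $u,v$ have speeds at most $\Lambda$ and differ at time $0$ by at most
$\varepsilon$. If both solve the equation at the sites $|i-j|<d$, then induction
on $d$ in the integral equation gives
\begin{equation}
|u_{j}(t)-v_{j}(t)|\leq\varepsilon e^{\Lambda|t|}+2\frac{(\Lambda|t|)^{d+1}}{(d+1)!}.
\label{r:local}
\end{equation}

The difference $w=u-v$ of two solutions in $K_{n}$ satisfies
\begin{equation}
\dot w_{j}=a_{j}(t)w_{j-1}+b_{j}(t)w_{j+1}+c_{j}(t)w_{j},\qquad a_{j},b_{j}\geq\delta.
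\label{r:linear}
\end{equation}
The coefficients are the partial derivatives of the right-hand side of
(\ref{r:FK}), averaged over the segment from $v$ to $u$. They are bounded and
depend continuously on $(u,v)$. In the DC case $\dot u$ also solves a system of
this form.

Take a countable base of $\mathcal{K}_{n}$. For each basic set charged by some
invariant measure, choose one such measure, and form a convex combination $\mu$
of these with positive weights. Then $\mathcal{A}_{n}=\operatorname{supp}\mu$.
So $\mathcal{A}_{n}$ is compact, and $T$ and $\varphi^{1}$ map it onto itself. We
write $A_{n}\subset K_{n}$ for its lift, and identify the points of $A_{n}$ with
solutions defined for all $t\in\mathbb{R}$. In the DC case $\varphi^{t}$ takes
invariant measures to invariant measures, so $A_{n}$ is preserved by all shifts
of time.

\subsection{\textbf{Sign changes between two walls.}}

Let $S_{p,q}(w)$ be the number of sign changes in $w_{p},\dots,w_{q}$, with zero
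entries discarded. It is lower semicontinuous in $w$. A zero $w_{j}=0$ is
\emph{singular} if $w_{j-1}w_{j+1}\geq0$. If $w_{p}w_{q}\neq0$ and no zero
between $p$ and $q$ is singular, then $S_{p,q}$ is constant near $w$. We call a
site $j$ a \emph{wall} on a time interval if $w_{j}(t)\neq0$ throughout that
interval.

\begin{lemma}
\label{l:mono}Let $u,v$ be continuous paths which solve the cut-off equation at
the sites $p<j<q$, and let $w=u-v$. If $w_{p}$ and $w_{q}$ each have a constant
sign in $\{-,0,+\}$, then $S_{p,q}(w(t))$ is non-increasing.
\end{lemma}

\begin{proof}
Approximate $u$ and $v$ by Euler's scheme with step $h<1/\Lambda$, updating one
site at a time and giving the sites $p,q$ their exact values. The update
$u_{j}\mapsto u_{j}+hf$ is non-decreasing in $u_{j-1},u_{j},u_{j+1}$. So the new
$w_{j}$ is zero, or keeps its sign, or takes the sign of a neighbour. None of
these increases $S_{p,q}$. Let $h\rightarrow0$ and use lower semicontinuity.
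\end{proof}

\begin{lemma}
\label{l:drop}Let $w$ solve (\ref{r:linear}), with $w_{p}(s)w_{q}(s)\neq0$. If
$w(s)$ has a singular zero between $p$ and $q$, then
$S_{p,q}(w(t))>S_{p,q}(w(s))$ for $t<s$ close to $s$.
\end{lemma}

\begin{proof}
Let $i<k$ be the nearest sites on either side of this zero at which $w(s)$ does
not vanish. By (\ref{r:linear}), $\dot w_{i+1}(s)$ has the sign of $w_{i}(s)$,
and $\dot w_{k-1}(s)$ has the sign of $w_{k}(s)$. Hence $S_{i,k}\geq2$ just
before $s$, while $S_{i,k}\leq1$ at $s$. Apply lower semicontinuity to $S_{p,i}$
and $S_{k,q}$.
\end{proof}

\section{The average number of intersections\label{s:average}}

\begin{proposition}
\label{p:main}Let $u,v\in A_{n}$ and $w=u-v$. If $p<q$ are walls on
$[t_{0},t_{1}]$, then $S_{p,q}(w(t_{0}))=S_{p,q}(w(t_{1}))$.
\end{proposition}

\begin{proof}
Otherwise the count drops, by Lemma \ref{l:mono}. Shifting, we may assume that
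$p=0$ and $0<t_{0}<t_{1}<M$, with $M$ an integer. By Lemmas \ref{l:mono} and
\ref{l:drop}, singular zeroes occur between the walls at only finitely many
times. So after increasing $t_{1}$ slightly there is none at $t_{1}$. Then $w$
has a uniform open neighbourhood $W$, among continuous paths on
$\{0,\dots,q\}\times[0,M]$, in which every path has these two walls and loses a
sign change between $t_{0}$ and $t_{1}$.

Call the sets $\{iq,\dots,(i+1)q\}$ \emph{cells}. A cell is \emph{losing} for a
path $y$, at level $r\in\mathbb{Z}$, if $y-r$ restricted to it is a translate of a
path in $W$. Let $U,U'$ be independent random solutions with initial law $\mu$,
and let $y=U-U'$. This path is defined up to adding an integer, which will not
matter. Since $u,v\in\operatorname{supp}\mu$, each cell is losing for $y$, at
some level, with the same probability $\beta>0$.

The number of intersections $z_{i,k}(y)=\sum_{r\in\mathbb{Z}}S_{i,k}(y-r)$ is
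lower semicontinuous, and it is bounded on $K_{2n}$ for fixed $i,k$. For $i<j<k$,
\begin{equation}
z_{i,j}+z_{j,k}\leq z_{i,k}\leq z_{i,j}+z_{j,k}+1, \label{r:add}
\end{equation}
because only the level $r=y_{j}$ can fail to be additive. Fix a multiple $L$ of
$q$ with $\beta L/q>1$, and call the sets $B_{i}=\{iL,\dots,(i+1)L\}$
\emph{blocks}. For a path $x$ on $B_{0}\times[0,M]$, and likewise on the other
blocks, put
\begin{equation*}
G(x)=z_{0,L}(x(M))+\#\{\text{losing cells of }x\},\qquad
G_{\eta}(x)=\inf_{\|x'-x\|_{\infty}<\eta}G(x').
\end{equation*}
The function $G_{\eta}$ is upper semicontinuous, hence Borel. As $G$ is lower
semicontinuous, $G_{\eta}\uparrow G$ when $\eta\downarrow0$. Let
$Z=\mathbb{E}\,z_{0,L}(y(0))$. Since $y(M)$ has the law of $y(0)$,
\begin{equation}
\mathbb{E}\,G(y|_{B_{0}})=Z+\beta L/q>Z+1. \label{r:lower}
\end{equation}

Now solve the cut-off equation on $\{0,\dots,kL\}$ with the initial data of $U$
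and of $U'$, keeping the two end particles frozen. Let $\hat y$ be the difference
of these solutions, and fix a level $r$. By Lemma \ref{l:mono},
$S_{0,kL}(\hat y-r)$ is non-increasing. On $[t_{0},t_{1}]$ we may also cut the
chain at the walls of the cells losing at level $r$, and apply the lemma to each
piece. So each of these cells lowers the count by at least one. Summing over $r$
and using (\ref{r:add}), we get
\begin{equation*}
\sum_{i=0}^{k-1}G(\hat y|_{B_{i}})\leq z_{0,kL}(y(0))
\leq\sum_{i=0}^{k-1}\bigl(z_{iL,(i+1)L}(y(0))+1\bigr).
\end{equation*}
By (\ref{r:local}), $\|\hat y-y\|_{\infty}<\eta$ on all but at most $k_{0}$
blocks, where $k_{0}$ depends on $\eta$ but not on $k$. On such blocks
$G(\hat y|_{B_{i}})\geq G_{\eta}(y|_{B_{i}})$. Taking expectations gives
\begin{equation*}
(k-k_{0})\,\mathbb{E}\,G_{\eta}(y|_{B_{0}})\leq k(Z+1).
\end{equation*}
Letting $k\rightarrow\infty$ and then $\eta\rightarrow0$, we contradict
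(\ref{r:lower}).
\end{proof}

Together with Lemma \ref{l:drop}, this gives:

\begin{corollary}
\label{c:half}If $u,v\in A_{n}$ and $s\in\mathbb{R}$, then every singular zero of
$u(s)-v(s)$ belongs to a half-line of zeroes.
\end{corollary}

\section{Zeroes on a half-line\label{s:infinite}}

A \emph{contact} is a triple $(u,v,s)\in A_{n}\times A_{n}\times\mathbb{R}$ such
that
\begin{equation*}
u_{0}(s)>v_{0}(s),\qquad u_{j}(s)=v_{j}(s)\quad\text{for all }j\geq1.
\end{equation*}
At a contact $\dot u_{1}(s)>\dot v_{1}(s)$, and $\dot u_{j}(s)=\dot v_{j}(s)$ for
$j\geq2$.

\subsection{\textbf{Rescaling.}}

In statements about sequences we omit the index of the sequence.

\begin{lemma}
\label{l:scale}Consider a sequence of solutions $y$ of systems (\ref{r:linear})
with uniformly bounded coefficients, on intervals $I=[\sigma-\tau,\sigma+\tau]$
with $0<\tau\rightarrow0$. Suppose that, uniformly on $I$,
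$y_{0}\rightarrow\kappa$, and $y_{j}\rightarrow0$ and $a_{j}\rightarrow\alpha_{j}$
for each $j\geq1$. Suppose also that, for some $J\geq1$,
\begin{equation*}
\min_{I}|y_{j}|=O(\tau^{j})\qquad\text{for }0<j<2J.
\end{equation*}
Then along a subsequence the functions
$y_{j}(\sigma+\tau\theta)/(\alpha_{1}\cdots\alpha_{j}\tau^{j})$, $0\leq j\leq J$,
converge uniformly on $[-1,1]$ to polynomials $\bar y_{j}(\theta)$ with
$\bar y_{0}=\kappa$ and $\bar y_{j}'=\bar y_{j-1}$.
\end{lemma}

\begin{proof}
Let $m_{j}=\max_{I}|y_{j}|$. Then $m_{0}=O(1)$, $m_{2J}=o(1)$, and
\begin{equation*}
m_{j}\leq O(\tau^{j})+C\tau(m_{j-1}+m_{j}+m_{j+1}),\qquad0<j<2J.
\end{equation*}
By induction on $l\geq0$ we get $m_{j}=O(\tau^{\min(j,l)})+o(\tau^{2J-j})$ for
$0\leq j\leq2J$. Hence $m_{j}=O(\tau^{j})$ for $j\leq J$, and
$m_{J+1}=o(\tau^{J-1})$. So the rescaled functions are bounded, and by
(\ref{r:linear}) the derivative of the $j$-th one differs from the $(j-1)$-st by
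$o(1)$. Apply the Arzel\`{a}-Ascoli theorem.
\end{proof}

If all $y_{j}$ with $j\geq1$ vanish at a common time, whose rescaled value tends
to $\theta_{\ast}$, then $\bar y_{j}=\kappa(\theta-\theta_{\ast})^{j}/j!$. In
particular, for a single solution with $y_{0}(s)\neq0$ and $y_{j}(s)=0$ for
$j\geq1$, there are $\gamma_{j}>0$ such that
\begin{equation}
y_{j}(t)\sim\gamma_{j}\,y_{0}(s)\,(t-s)^{j}\qquad(t\rightarrow s,\ j\geq0).
\label{r:half}
\end{equation}

\subsection{\textbf{The DC case.}}

\begin{proposition}
\label{p:dc}If $F$ is constant, there are no contacts.
\end{proposition}

\begin{proof}
Let $(u,v,0)$ be a contact. Suppose first that $\dot u_{N}(0)\neq0$ for some
$N\geq3$. For small $\varepsilon$ put $h=\varepsilon^{N-1/2}$ and
$y(t)=u(t+h)-v(t)$. By (\ref{r:half}) applied to $u-v$, the sites $0$ and $N$ are
walls for $y$ on $[-\varepsilon,\varepsilon]$, and $y_{j}(\pm\varepsilon)$ has the
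sign $(\pm1)^{j}$ for $0\leq j<N$. So $S_{0,N}$ falls from at least $2$ to at most
$1$, contrary to Proposition \ref{p:main}.

Thus $\dot u_{j}(0)=\dot v_{j}(0)=0$ for $j\geq3$. One of $u,v$, call it $x$, has
$\dot x_{1}(0)\neq0$. Let $m$ be the last site with $\dot x_{m}(0)\neq0$. By
(\ref{r:half}), $\dot x_{m+i}(t)$ has the sign of $\dot x_{m}(0)t^{i}$ for
$i=0,1,2$ and small $t$. So for small $h>0$ the difference $x(t+h)-x(t)$ has walls
of equal sign at $m$ and $m+2$ on $[-h,0]$, while its entry at $m+1$ changes sign.
This again contradicts Proposition \ref{p:main}.
\end{proof}

\subsection{\textbf{The AC case.}}

Time shifts are no longer available, so we compare different contacts instead.

\begin{lemma}
\label{l:two}Let $(u^{\ast},v^{\ast},s^{\ast})$ be a contact and
$\lambda=\frac12(\dot u_{1}^{\ast}+\dot v_{1}^{\ast})(s^{\ast})$. Attach to each
contact $(u,v,s)$ the number $\xi=u_{1}(s)-\lambda s$. There is $C$ such that any
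two contacts $(u,v,s)$, $(u',v',s')$ close enough to
$(u^{\ast},v^{\ast},s^{\ast})$ satisfy, for $1\leq j\leq5$,
\begin{equation}
|s'-s|\leq C|\xi'-\xi|,\qquad
|u_{j}'(s)-u_{j}(s)|+|v_{j}'(s)-v_{j}(s)|\leq C|\xi'-\xi|^{j}. \label{r:two}
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs of contacts, tending to
$(u^{\ast},v^{\ast},s^{\ast})$, which violate (\ref{r:two}) with
$C\rightarrow\infty$. Both $P=u'-v$ and $Q=u-v'$ tend to
$w^{\ast}=u^{\ast}-v^{\ast}$. By (\ref{r:half}), fix a compact window of times
around $s^{\ast}$ in which $w_{j}^{\ast}(t)$ has the sign of $(t-s^{\ast})^{j}$
for $0\leq j\leq5$. Put $\sigma=(s+s')/2$. Let $I=[\sigma-\tau,\sigma+\tau]$ be
the smallest such interval containing $s$, $s'$ and all zeroes of $P_{j},Q_{j}$,
$1\leq j\leq5$, in the window. Then $\tau\rightarrow0$.

Within the window, the signs of $P_{0},\dots,P_{5}$ alternate before $I$ and are
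all positive after $I$. So for $0<j<10$ the count $S_{0,j}(P)$ falls across $I$
from at least $\min(j,5)$ to at most $\max(j-5,0)$. Site $0$ is a wall, so by
Proposition \ref{p:main}, $P_{j}$ vanishes somewhere in $I$. The same holds for
$Q_{j}$.

The left-hand sides in (\ref{r:two}) are $|s'-s|$ and $|P_{j}(s)|+|Q_{j}(s)|$.
They would vanish if $\tau=0$, so $\tau>0$. Lemma \ref{l:scale} now applies to $P$
and $Q$, with $J=5$ and $\kappa=w_{0}^{\ast}(s^{\ast})>0$, and we pass to a
subsequence. The left-hand sides are then $O(\tau)$ and $O(\tau^{j})$, so the
failure of (\ref{r:two}) forces $\xi'-\xi=o(\tau)$.

We have $(u_{1}+v_{1})(\sigma)=2\xi+2\lambda\sigma+o(\tau)$, and likewise for the
second contact. Hence $(P_{1}-Q_{1})(\sigma)=2(\xi'-\xi)+o(\tau)=o(\tau)$, that
is, $\bar P_{1}(0)=\bar Q_{1}(0)$. We may assume that
$(s'-s)/(2\tau)\rightarrow\theta_{\ast}$. Since $P+Q=(u-v)+(u'-v')$,
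\begin{equation}
\bar P_{j}(0)+\bar Q_{j}(0)
=\frac{\kappa}{j!}\bigl(\theta_{\ast}^{j}+(-\theta_{\ast})^{j}\bigr)\geq0.
\label{r:sum}
\end{equation}
In particular $\bar P_{1}(0)=\bar Q_{1}(0)=0$.

Suppose there is a least $j\in\{2,\dots,5\}$ for which $\bar P_{j}(0)$ and
$\bar Q_{j}(0)$ are not both zero. By (\ref{r:sum}) one of them is positive, say
the first. Also $\bar P_{i}=\kappa\theta^{i}/i!$ for $i<j$. So on a short interval
around $\theta=0$ the functions $\bar P_{0},\bar P_{j}$ are positive, $\bar P_{1}$
is negative at the left end, and $\bar P_{0},\dots,\bar P_{j}$ are positive at the
right end. These strict inequalities pass to $P$ and contradict Proposition
\ref{p:main}.

Therefore $\bar P_{j}=\bar Q_{j}=\kappa\theta^{j}/j!$ for $j\leq5$, and
$\theta_{\ast}=0$ by (\ref{r:sum}) with $j=2$. So eventually neither end of $I$ is
$s$, $s'$ or a zero of one of these $P_{j},Q_{j}$. This contradicts the minimality
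of $I$.
\end{proof}

\begin{proposition}
\label{p:ac}The times of contacts form a set of Lebesgue measure zero.
\end{proposition}

\begin{proof}
The space of contacts is locally compact and second countable. So it suffices to
treat a compact set $\mathcal{C}$ of contacts on which (\ref{r:two}) holds. On
$\mathcal{C}$ we have $s=\psi(\xi)$ for a Lipschitz function
$\psi:\mathbb{R}\rightarrow\mathbb{R}$. Suppose that $\psi(\xi(\mathcal{C}))$ has
positive measure.

As a continuous map of a compact metric space, $\xi$ has a Borel right inverse
$\Gamma:\xi(\mathcal{C})\rightarrow\mathcal{C}$. By Lusin's theorem, and because
$\psi$ preserves null sets, $\Gamma$ is continuous on a compact set $E$ with
$0<|\psi(E)|\leq\int_{E}|\psi'|$. Hence $E$ has a density point $e$ at which
$\psi'(e)$ exists and is not zero. Write $\Gamma(e)=(u,v,s)$ and
$\nu=\lambda+1/\psi'(e)$. One of $\dot u_{1}(s),\dot v_{1}(s)$ differs from $\nu$.
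We assume that it is $\dot u_{1}(s)$; otherwise replace $u$ by $v$ below.

Fix an integer $N$ and let $\tau\downarrow0$. By density there are points
$e_{i}=e+i\tau/(N\psi'(e))+o(\tau)$ in $E$, for $0\leq i\leq N$. The contacts
$\Gamma(e_{i})=(u^{i},v^{i},s^{i})$ tend to $(u,v,s)$, and
\begin{equation*}
s^{i}=s+i\tau/N+o(\tau),\qquad u_{1}^{i}(s^{i})=u_{1}(s)+\nu i\tau/N+o(\tau).
\end{equation*}
Put $y^{i}=u^{i+1}-u^{i}$ for $0\leq i<N$. These relations and (\ref{r:two}) give,
for small $\tau$,
\begin{equation*}
y_{1}^{i}(s^{i})=(\nu-\dot u_{1}(s))\,\tau/N+o(\tau),\qquad
|y_{j}^{i}(s^{i})|\leq C'(\tau/N)^{j}\quad(1\leq j\leq5),
\end{equation*}
with $C'$ independent of $N$. Apply Lemma \ref{l:scale} to each $y^{i}$ on
$[s-\tau,s+\tau]$, with $J=3$, $\kappa=0$ and
$\alpha_{j}=-V_{12}(u_{j-1}(s),u_{j}(s))$. With
$m=(\nu-\dot u_{1}(s))/\alpha_{1}\neq0$, the limits are $\bar y_{1}^{i}=m/N$ and
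\begin{equation*}
\bar y_{2}^{i}=\frac{m}{N}\Bigl(\theta-\frac{i}{N}\Bigr)+O(N^{-2}),\qquad
\bar y_{3}^{i}=\frac{m}{2N}\Bigl(\theta-\frac{i}{N}\Bigr)^{2}+O(N^{-2}).
\end{equation*}
Sum over $i$. Up to errors $O(1/N)$, the rescaled limits of $u^{N}-u^{0}$ at the
sites $1,2,3$ are
\begin{equation*}
m,\qquad m\bigl(\theta-\tfrac12\bigr),\qquad
\tfrac{m}{2}\bigl((\theta-\tfrac12)^{2}+\tfrac1{12}\bigr).
\end{equation*}
Take $N$ large and then $\tau$ small along the subsequence. On $[s,s+\tau]$ the
difference $u^{N}-u^{0}$ has walls of equal sign at $1$ and $3$, while its entry
at $2$ changes sign. This contradicts Proposition \ref{p:main}.
\end{proof}

\section{The projection to the cylinder\label{s:proof}}

\begin{proof}[Proof of Theorem \ref{t:main}.]
Suppose that $\pi$ is not injective on $\varphi^{s}(\mathcal{A})$. Then for some
$n$ there are $u,v\in A_{n}$ such that $u(s)-v(s)$ vanishes at the sites $0$ and
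$1$, but not identically. By Corollary \ref{c:half} it vanishes on a half-line. If
this half-line extends to the right, then a shift, and possibly an exchange of $u$
and $v$, gives a contact at time $s$. Otherwise we first reflect $j\mapsto-j$. This
replaces $V(x,y)$ by $V(y,x)$ and preserves the hypotheses.

By Proposition \ref{p:dc} there is no such $s$ in the DC case. In the AC case such
$s$ form a null set, by Proposition \ref{p:ac} applied to each $n$ and both
orientations. Finally, $\pi$ is continuous, and $\varphi^{s}$ is injective and is
continuous on each $\mathcal{K}_{n}$. By Lemma \ref{l:cont} below, $\varphi^{s}$ is
continuous on all of $\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:maps}.]
The set $\mathcal{A}_{n}$ is compact, and the maps in question are commuting
continuous bijections of it.
\end{proof}

\section{Appendix: continuity without a common bound on the spacing}

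Let $A=\bigcup_{k}A_{k}$.

\begin{lemma}
\label{l:cont}Let $u$ be a solution with values in $K_{n}$ on a compact interval
$I\ni0$. If $x\in A$ and $x(0)\rightarrow u(0)$, then $x_{j}\rightarrow u_{j}$
uniformly on $I$, for each $j$.
\end{lemma}

\begin{proof}
Let $|x_{j}(0)-u_{j}(0)|<\frac12$ for $|j|\leq N$, with $N$ large. Let
$I_{\ast}\subset I$ be the largest interval containing $0$ on which
$|x_{0}-u_{0}|\leq1$. It suffices to find $n'\geq n$ and $c>0$, depending only on
$u$, such that $|x_{j+1}-x_{j}|\leq n'$ on $I_{\ast}$ for $|j|\leq cN$. Indeed,
(\ref{r:local}) with the cut-off at $n'$ then gives convergence on $I_{\ast}$, and
so eventually $I_{\ast}=I$.

For an integer $m$, the configurations with all spacings equal to $m$ form a circle
in $\mathcal{X}$. It is preserved by the evolution and fixed pointwise by $T$. So
it carries an invariant measure, and we can fix $\ell^{m}\in A$ with these
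spacings. Choose $m\in\{n+2,n+3\}$ so that $y=x-\ell^{m}$ is unbounded on $j\geq0$
at time $0$. On $I_{\ast}$ we have $|y_{0}|<D$, for an integer $D$ depending only
on $u$. Put $R=D-N<-D$.

Call $t\in I_{\ast}$ \emph{good} if there is a first site $q>0$ with $y_{q}(t)<R$,
and $S_{0,q}(y(t)-r)\leq1$ for $r=D$ and for all integers $r\in[R,-D]$. Time $0$ is
good, since $y(0)$ decreases by at least $1$ per site on $\{0,\dots,N\}$. The good
times form an open subset of $I_{\ast}$, by Proposition \ref{p:main}.

They also form a closed set. At a good time, $R\leq y_{j}\leq D$ for $0\leq j<q$.
As $y(t)-y(0)$ is uniformly bounded and $y(0)$ is unbounded on $j\geq0$, $q$ takes
only finitely many values. At a limit of good times with the same $q$, the bounds
on $S_{0,q}$ persist, and $y_{q}\leq R\leq y_{j}$ for $0\leq j<q$. If $y_{q}=R$,
then Corollary \ref{c:half} gives $y_{q+1}<R$. In either case the limit is good.
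Thus all of $I_{\ast}$ is good.

It follows that $y_{j+1}-y_{j}\leq2D+1$ for $0\leq j<q$. Otherwise
$r=\lfloor y_{j}\rfloor+1$ lies in $[R,-D]$, and $y-r$ has the signs $+,-,+$ at the
sites $0,j,j+1$. So the spacing of $x(t)$ is at most $n'=n+2D+4$ from site $0$ up
to the first site where $x-\ell^{m}<D-N$. In the same way, with some
$m'\in\{-n-2,-n-3\}$ and a common $D$, it is at least $-n'$ up to the first site
where $x-\ell^{m'}>N-D$. Up to the nearer of these two sites, both differences
change by at most $2n'$ per site. So that site is at least $(N-2D)/(2n')$. The
sites $j\leq0$ are treated symmetrically.
\end{proof}

\begin{remark}
\label{r:closure}\upshape An invariant measure on $\mathcal{X}$ is a countable
convex combination of invariant measures on the sets $\mathcal{K}_{n}$. So its
support lies in the closure $\overline{\mathcal{A}}$ of $\mathcal{A}$ in
$\mathcal{X}$. Theorem \ref{t:main} holds for this closure as well. Indeed, by
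Lemma \ref{l:cont}, $\varphi^{t}$ is continuous on $\overline{\mathcal{A}}$, and in
the DC case it preserves $\overline{\mathcal{A}}$. A loss of sign changes persists
under small perturbations, by the first paragraph of the proof of Proposition
\ref{p:main}. So Lemma \ref{l:cont} extends that proposition to solutions starting
in $\overline{\mathcal{A}}$. Solutions starting in $K_{n}$ exist in $K_{n+1}$ for a
fixed short negative time. Sections \ref{s:infinite} and \ref{s:proof} therefore
apply, for $s\geq0$, with the compact set
$\overline{\mathcal{A}}\cap\mathcal{K}_{n}$ in place of $\mathcal{A}_{n}$ in the
proof of Theorem \ref{t:main}.
\end{remark}

\end{document}
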